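\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bull}{\bullet}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Linf}{$L_\infty$}
\DeclareMathOperator{\MC}{\mathsf{MC}}
\DeclareMathOperator{\sSet}{\mathsf{sSet}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof of Getzler's integration theorem for nilpotent \Linf-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $\g$ be a nilpotent \Linf-algebra over a field $\K$ of
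characteristic $0$, and let $\Om_n$ be the algebra of polynomial
differential forms on the $n$-simplex. The Maurer-Cartan elements of
$\Om_\bull\otimes\g$ make up a simplicial set $\MC_\bull(\g)$ (Sullivan
\cite{Sullivan}, Hinich \cite{Hinich}). It is very large: if $\g$ is a
Lie algebra, every polynomial $\g$-valued one-form on the interval is
an edge. Getzler \cite{Getzler} cuts it down by means of a chain
homotopy $s$ on $\Om_\bull$, called a gauge, the basic example being
that of Dupont \cite{Dupont}:
\begin{equation*}
  \gamma_\bull(\g) = \{ \alpha\in\MC_\bull(\g) \mid s\alpha=0 \} .
\end{equation*}

His main theorem says that $\gamma_\bull(\g)$ integrates $\g$, in the
following sense. Each horn in $\gamma_\bull(\g)$ has a unique thin
filler, and surjections of \Linf-algebras induce fibrations
(Corollaries \ref{groupoid} and~\ref{fibration}). The inclusion of
$\gamma_\bull(\g)$ in $\MC_\bull(\g)$ is a homotopy equivalence
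(Theorem~\ref{retract}). For a Lie algebra, $\gamma_\bull(\g)$ is the
nerve of the group $\exp(\g)$, and for a differential graded (dg) Lie
algebra in nonnegative degrees, it is the nerve of the Deligne groupoid
(Theorem~\ref{nerve}). We prove all of these statements, for every
gauge. We also prove that Dupont's operator is a gauge.

The method is to guess a form $a$ and then remove its curvature
$\CF(a)$. If $\CF(a)$ lies in an ideal of forms having a contracting
homotopy $\kappa$, this is achieved by finitely many substitutions
\begin{equation} \label{step}
  a \longmapsto a - \kappa\CF(a) .
\end{equation}
We apply this to two ideals. In terms of Whitney's forms $\om_J$ and
projection $P$, they are
\begin{align*}
  &\text{forms on $\Delta^n$ vanishing on the horn $\Lambda^n_i$,} &
  \kappa &= s + (-1)^i\,\om_{0\dots\widehat{\imath}\dots n}
  \textstyle\int_{\Delta^n} ; \\
  &\text{forms on $\Delta^n\times\Delta^1$ vanishing on
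    $\Delta^n\times\{0\}$,} &
  \kappa &= s + P \textstyle\int_0^\tau .
\end{align*}
In both cases $s\kappa=0$, so that \eqref{step} leaves $sa$ unchanged.
The first application fills horns, and the second deforms
$\MC_\bull(\g)$ onto $\gamma_\bull(\g)$. The group law is then read off
from one explicit triangle.

In \cite{Getzler}, the simplices of $\MC_\bull(\g)$ and of
$\gamma_\bull(\g)$ are parametrized by two fixed point arguments based
at a vertex. Both functors are then shown to take surjections to
fibrations, and they are compared by induction along the lower central
series. Bandiera \cite{Bandiera} and Robert-Nicoud \cite{RN} work
instead with the \Linf-structure on simplicial cochains given by the
homotopy transfer theorem. Robert-Nicoud and Vallette \cite{RV}
represent $\gamma_\bull$ by a cosimplicial \Linf-algebra, and recover
the group law, following Bandiera, with the help of a characterization
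of the Campbell-Hausdorff series; we state Theorem~\ref{horn} in their
form. Getzler \cite{holonomy} obtains a natural retraction of
$\MC_\bull(\g)$ onto $\gamma_\bull(\g)$ from homological perturbation
theory. For smooth forms, \v{S}evera and \v{S}ira\v{n}
\cite[\S8]{SS} construct a local deformation retraction by solving a
differential equation and inverting a nonlinear map; as they do, we
encode the homotopy in a Maurer-Cartan form on the cylinder.

The iteration \eqref{step} is not new. It goes back to Kuranishi
\cite{Kuranishi}, and Lemma~\ref{flat} is a variant of the argument in
\cite{holonomy} that a contractible curved \Linf-algebra has a
Maurer-Cartan element. Our contribution is to apply it to the two
ideals above. As a result, the proof needs no transferred brackets,
\Linf-morphisms, towers of fibrations or homotopy groups, nor even the
Kan property of $\MC_\bull(\g)$. Beyond calculus on the simplex, we
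quote three textbook facts: two about horns, recalled in Section~2, and
the gauge action \eqref{action}, which is part of the definition of the
Deligne groupoid.

\section{Horns and thin simplices}

For $n>0$ and $0\le i\le n$, the horn $\Lambda^n_i\subset\Delta^n$
consists of the faces $\partial_j\Delta^n$ with $j\ne i$. A map
$X_\bull\to Y_\bull$ of simplicial sets is a fibration if, for each horn
$\Lambda^n_i\to X_\bull$, every filler of its image in $Y_\bull$ lifts
to a filler in $X_\bull$. We use the terminology of \cite{Getzler}.

\begin{definition}
  An \textup{\textbf{$\infty$-groupoid}} is a simplicial set in which
  certain simplices of positive dimension, among them all degenerate
  ones, are declared thin, so that each horn has exactly one thin
  filler. It is an \textup{\textbf{$\ell$-groupoid}} if all simplices of
  dimension greater than $\ell$ are thin, and an
  \textup{\textbf{$\ell$-group}} if it also has just one vertex.
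\end{definition}

The two standard facts that we need are Moore's theorem, that every
horn in a simplicial group has a filler (May \cite[Theorem~17.1]{May}),
and the existence and uniqueness of fillers for the horns
$\Lambda^n_1$, $n\ge2$, in the nerve $N_\bull\CC$ of a category $\CC$.

\begin{lemma} \label{recognize}
  Let $X_\bull$ be a $1$-groupoid whose vertices and edges are
  identified with the objects and morphisms of a category $\CC$,
  compatibly with sources, targets and identities. If the edges of each
  $2$-simplex form a commutative triangle, then
  $X_\bull\cong N_\bull\CC$.
\end{lemma}
\begin{proof}
  The edges of an $n$-simplex define a functor $[n]\to\CC$. This gives
  a simplicial map $X_\bull\to N_\bull\CC$, bijective in dimensions $0$
  and $1$. For $n\ge2$, an $n$-simplex on either side is the same as a
  map from $\Lambda^n_1$, which has dimension $n-1$. Bijectivity follows
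  by induction on $n$.
\end{proof}

\section{Dupont's gauge}

Let $e_0,\dots,e_n$ be the vertices of the $n$-simplex and
$t_0,\dots,t_n$ its barycentric coordinates, so that
\begin{equation*}
  \Om_n = \K[t_0,\dots,t_n,dt_0,\dots,dt_n] \big/
  \bigl( \textstyle\sum t_i-1,\sum dt_i \bigr) .
\end{equation*}
A map $f:[m]\to[n]$ acts by pullback along the affine map
$e_j\mapsto e_{f(j)}$. For a sequence $J=(j_0,\dots,j_k)$ in $[n]$, put
$|J|=k$. Let $I_J:\Om_n\to\K$ be integration over the oriented simplex
$[e_{j_0},\dots,e_{j_k}]$, and let
\begin{equation*}
  \om_J = k! \sum_{p=0}^k (-1)^p\, t_{j_p}\, dt_{j_0} \dotsm
  \widehat{dt}_{j_p} \dotsm dt_{j_k}
\end{equation*}
be the elementary form of Whitney \cite{Whitney}. Both are alternating
in $J$. Direct substitution gives
\begin{equation} \label{Whitney}
  d\om_J = \sum_{i=0}^n \om_{iJ} , \qquad
  f^*\om_J = \sum_{L\in[m]^{k+1},\,f(L)=J} \om_L ,
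\end{equation}
and $I_L(\om_J)=\delta_{LJ}$ if $J$ and $L$ are strictly increasing. In
particular, $\om_J$ vanishes on the face $t_j=0$ when $j\in J$. From now
on, $\sum_J$ is a sum over nonempty strictly increasing sequences. The
operator $P=\sum_J\om_JI_J$ projects $\Om_n$ onto the span of the
elementary forms.

\begin{definition}
  A \textup{\textbf{gauge}} is a linear simplicial endomorphism $s$ of
  $\Om_\bull$, of degree $-1$, with
  \begin{equation*}
    ds+sd=1-P \quad\text{and}\quad s^2=0 .
  \end{equation*}
\end{definition}

\begin{lemma} \label{side}
  A gauge satisfies $Ps=sP=0$ and $sds=s$. In particular, $s\om_J=0$.
\end{lemma}
\begin{proof}
  On a $k$-simplex, the image of $s$ has no component of degree $k$.
  Since $s$ commutes with restriction to faces, $I_Js=0$ for all $J$,
  and so $Ps=0$. Multiplying $ds+sd=1-P$ by $s$ on either side gives
  $s-Ps=sds=s-sP$.
\end{proof}

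Sections 4 and 5 use no other property of a gauge. The rest of this
section shows that Dupont's operator is one. It is defined over
$\mathbb{Q}$, so for this purpose we may take $\K=\mathbb{R}$.

Fix $i$, and use the coordinates $(t_j)_{j\ne i}$ centred at $e_i$. Let
$\iota_i$ be contraction with the Euler vector field
$\sum_{j\ne i}t_j\,\partial/\partial t_j$, let $\phi_u$ be dilation by
$u$, and let $\eps_i$ be evaluation at $e_i$. The homotopy of the
Poincar\'e lemma is
\begin{equation*}
  h_i = \int_0^1 \phi_u^*\,\iota_i\,\frac{du}{u} , \qquad
  [d,h_i] = 1-\eps_i ,
\end{equation*}
where brackets of operators are graded commutators. On forms of weight
$w>0$ under dilation, $h_i=\iota_i/w$; hence $\ker h_i=\ker\iota_i$. If
$i\notin J$, then $\om_J=k!\,\iota_i(dt_{j_0}\dotsm dt_{j_k})$ is killed
by the derivation $\iota_i$. Therefore
\begin{equation} \label{kernel}
  \om_J\cdot\ker h_i \subset \ker h_i , \qquad i\notin J .
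\end{equation}

Parametrizing the cone on an affine simplex by $(u,p)\mapsto\phi_u(p)$,
we find that
\begin{equation*}
  \int_{[p_0,\dots,p_k]} h_i\eta = \int_{[e_i,p_0,\dots,p_k]} \eta
\end{equation*}
(compare Manetti's description of Dupont's operator, in Lunardon
\cite{Lunardon}). A form is determined by its integrals over affine
simplices, so
\begin{equation} \label{cone}
  h_ih_j = -h_jh_i , \qquad f^*h_{f(j)} = h_jf^* , \qquad
  I_Jh_i = I_{iJ} .
\end{equation}
Thus $h_J=h_{j_k}\dotsm h_{j_0}$ is alternating in $J$. Dupont's
operator is\footnote{Replacing $h_i$ by $-h_i$, as in \cite{Lunardon},
  turns the factor $(-1)^{|J|}$ into an overall sign. With the present
  normalization of $h_i$ this factor is needed, although the arXiv
  version of \cite{Getzler} omits it.}
\begin{equation} \label{Dupont}
  s = \sum_J (-1)^{|J|}\,\om_J\,h_J .
\end{equation}

In the next theorem, the identity $s^2=0$ is due to Getzler and the
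rest to Dupont. The first paragraph of the proof is Dupont's argument,
and the last is Getzler's. The middle one replaces a calculation with
double integrals in \cite{Getzler}.

\begin{theorem}
  The operator \eqref{Dupont} is a gauge.
\end{theorem}
\begin{proof}
  Write $s$ as a sum over all sequences $J$, with weights
  $1/(|J|+1)!$. Then \eqref{Whitney} and \eqref{cone} give
  $f^*s=sf^*$. Since $h_i$ kills constants and
  $\eps_{j_k}h_{j_{k-1}}\dotsm h_{j_0}=I_J$, the Leibniz rule gives
  \begin{equation*}
    \bigl[ d,(-1)^k\om_Jh_J \bigr] = (-1)^k \sum_{i\notin J} \om_{iJ}h_J
    + \sum_{p=0}^k (-1)^{k-p}\,\om_J\,h_{J\setminus j_p} - \om_JI_J ,
  \end{equation*}
  where $k=|J|$ and $h_\emptyset=1$. Sum over $J$. For $k>0$, the term
  $(J,p)$ of the second sum cancels the term $(J\setminus j_p,\,i=j_p)$
  of the first. What remains is $[d,s]=\sum_jt_j-P=1-P$.

  Let $h=h_i$. By \eqref{cone},
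  \begin{equation*}
    sh = \sum_{J\not\ni i} \pm\,\om_J\,h\,h_J , \qquad
    Ph = \sum_{J\not\ni i} \om_J\,I_{iJ} ,
  \end{equation*}
  so $hsh=0$ and $hPh=0$ by \eqref{kernel}. Also $\eps_is=s\eps_i=0$,
  because $s$ is simplicial and kills functions. Hence
  \begin{equation*}
    0 = [d,hsh] = (1-\eps_i)sh - h(1-P)h + hs(1-\eps_i) = sh+hs .
  \end{equation*}

  It follows that
  \begin{equation*}
    s^2 = -\sum_J \om_J\,s\,h_J
    = -\sum_{J,L} (-1)^{|L|}\,\om_J\om_L\,h_Lh_J .
  \end{equation*}
  As $\om_J\om_Lh_Lh_J=(-1)^{|J|+|L|+1}\om_L\om_Jh_Jh_L$, the summand is
  antisymmetric in $J$ and $L$, and $s^2=0$.
\end{proof}

\section{The Maurer-Cartan equation}

An \Linf-algebra is a graded vector space $\g$ with graded
antisymmetric brackets $[x_1,\dots,x_k]$ of degree $2-k$, $k\ge1$,
subject to the Jacobi rules
\begin{equation*}
  \sum_{k=1}^n (-1)^k \sum_\pi \pm\,
  [[x_{\pi(1)},\dots,x_{\pi(k)}],x_{\pi(k+1)},\dots,x_{\pi(n)}] = 0 ,
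  \qquad n\ge1 .
\end{equation*}
Here $\pi$ runs over the $(k,n-k)$-shuffles, and $\pm$ is the sign of
$\pi$ times its Koszul sign. We write $\delta x=[x]$. As in
\cite{Getzler}, morphisms are linear maps preserving degrees and
brackets.

The term $F^p\g$ of the lower central filtration is spanned by the
iterated brackets of at least $p$ elements, with $F^1\g=\g$. It is
preserved by $\delta$, and a bracket with two or more arguments, one of
them in $F^p\g$, lies in $F^{p+1}\g$. We assume throughout that $\g$ is
nilpotent: $F^{N+1}\g=0$ for some $N$.

For a dg commutative algebra $\Om$, the tensor product $\Om\otimes\g$ is
a nilpotent \Linf-algebra. Its differential is $D=d+\delta$, and its
other brackets are extended $\Om$-multilinearly. Operators on either
factor act on the tensor product by the Koszul rule; thus odd operators
on $\Om$ anticommute with $\delta$. The curvature of
$a\in(\Om\otimes\g)^1$ is
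\begin{equation*}
  \CF(a) = Da + \sum_{k\ge2} \frac{1}{k!}\,[a^{\wedge k}] ,
\end{equation*}
where $a^{\wedge k}$ stands for $k$ copies of $a$, and
$\MC(\Om\otimes\g)$ is the set of solutions of $\CF(a)=0$. Evaluating
the $n$th Jacobi rule on $a^{\wedge n}$, and summing with weights
$(-1)^n/n!$, gives the Bianchi identity
\begin{equation} \label{Bianchi}
  D\CF(a) + \sum_{k\ge1} \frac{1}{k!}\,[a^{\wedge k},\CF(a)] = 0 .
\end{equation}

\begin{lemma} \label{flat}
  Let $\m\subset\Om$ be a dg ideal, and let $\kappa:\m\to\m$ be a linear
  map of degree $-1$ with $d\kappa+\kappa d=1$.
  \begin{enumerate}
  \item[(a)] If $a\in(\Om\otimes\g)^1$ and $\CF(a)\in\m\otimes\g$, then
    the iteration $a\mapsto a-\kappa\CF(a)$ becomes stationary after at
    most $N$ steps, at a Maurer-Cartan element
    $a^\flat\in a+\kappa(\m\otimes\g)$.
  \item[(b)] Two Maurer-Cartan elements are equal if their difference
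    lies in $\m\otimes\g$ and is killed by~$\kappa$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The spaces $\m_p=\m\otimes F^p\g$ are preserved by $D$ and $\kappa$,
  and $D\kappa+\kappa D=1$ on them. For $b\in\m_p$ of degree $1$,
  multilinearity gives
  \begin{equation} \label{linear}
    \CF(a+b) \equiv \CF(a)+Db \pmod{\m_{p+1}} .
  \end{equation}

  (a) If $\CF(a)\in\m_p$, then \eqref{linear} and \eqref{Bianchi} show
  that
  \begin{equation*}
    \CF\bigl(a-\kappa\CF(a)\bigr) \equiv \CF(a)-D\kappa\CF(a)
    = \kappa D\CF(a) \equiv 0 \pmod{\m_{p+1}} .
  \end{equation*}
  After $N$ steps, the curvature lies in $\m_{N+1}=0$.

  (b) If the difference $b$ lies in $\m_p$, then $Db\in\m_{p+1}$ by
  \eqref{linear}, so $b=\kappa Db\in\m_{p+1}$. Hence $b=0$.
\end{proof}

\section{The simplicial set $\gamma_\bull(\g)$}

Let $s$ be any gauge, let $\MC_n(\g)=\MC(\Om_n\otimes\g)$, and let
$\gamma_n(\g)$ be the subset on which $s$ vanishes. We abbreviate
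$I_{0\dots n}$ to $I$. A simplex $\alpha\in\gamma_n(\g)$, $n>0$, is
called thin if $I\alpha\in\g^{1-n}$ is zero.

\begin{theorem} \label{horn}
  For $n>0$ and $0\le i\le n$, the map
  \begin{equation*}
    \gamma_n(\g) \longrightarrow
    \sSet(\Lambda^n_i,\gamma_\bull(\g)) \times \g^{1-n} , \qquad
    \alpha \longmapsto \bigl( \alpha|_{\Lambda^n_i},I\alpha \bigr) ,
  \end{equation*}
  is a bijection.
\end{theorem}
\begin{proof}
  Let $\m\subset\Om_n$ be the ideal of forms vanishing on the faces of
  $\Lambda^n_i$, and let $J=(0,\dots,\widehat{\imath},\dots,n)$. Since
  $s$ is simplicial and $\om_J\in\m$, the operator
  \begin{equation*}
    \kappa = s + (-1)^i\,\om_J\,I
  \end{equation*}
  preserves $\m$. On $\m$ we have $P=\om_{0\dots n}I+\om_JI_J$, and
  $I\circ d=(-1)^iI_J$ by Stokes's theorem. Moreover,
  $d\om_J=(-1)^i\om_{0\dots n}$. Thus $d\kappa+\kappa d=(1-P)+P=1$ on
  $\m$. We also have $s\kappa=0$ by Lemma~\ref{side}, and $I\kappa=0$
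  because $\kappa$ lowers degree.

  If two simplices have the same horn and the same integral, their
  difference lies in $\m\otimes\g$ and is killed by $s$ and $I$, hence
  by $\kappa$. They are equal by Lemma~\ref{flat}(b).

  Now let $\beta$ be a horn in $\gamma_\bull(\g)$, and let
  $x\in\g^{1-n}$. By Moore's theorem, $\beta$ has a filler $a$ in the
  simplicial vector space $(\ker s\otimes\g)^1$. Adding
  $\om_{0\dots n}\otimes(x-Ia)$, which is killed by $s$ and vanishes on
  the boundary, we arrange that $Ia=x$. The curvature of $a$ vanishes on
  the horn, so Lemma~\ref{flat}(a) applies. Since
  $a^\flat-a\in\kappa(\m\otimes\g)$, the Maurer-Cartan element $a^\flat$
  again fills $\beta$, and satisfies $sa^\flat=0$ and $Ia^\flat=x$.
\end{proof}

\begin{corollary} \label{groupoid}
  The thin simplices make $\gamma_\bull(\g)$ an $\infty$-groupoid, and in
  particular a Kan complex. It is an $\ell$-groupoid if $\g^j=0$ for
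  $j\le-\ell$, and an $\ell$-group if moreover $\g^1=0$.
\end{corollary}
\begin{proof}
  A degenerate $n$-simplex is pulled back from $\Delta^{n-1}$, so its
  integral is zero. Each horn has a unique thin filler by
  Theorem~\ref{horn}. All $n$-simplices are thin when $\g^{1-n}=0$, and
  $\gamma_0(\g)=\MC(\g)$ is a point when $\g^1=0$.
\end{proof}

\begin{corollary} \label{fibration}
  A surjective morphism $f:\g\to\h$ of nilpotent \Linf-algebras induces
  a fibration $\gamma_\bull(\g)\to\gamma_\bull(\h)$.
\end{corollary}
\begin{proof}
  Let $\beta$ be a horn in $\gamma_\bull(\g)$, and let
  $\sigma\in\gamma_n(\h)$ fill $f(\beta)$. Choose $x\in\g^{1-n}$ with
  $f(x)=I\sigma$, and let $\alpha$ be the filler of $\beta$ with
  integral $x$. Then $f(\alpha)$ and $\sigma$ have the same horn and the
  same integral, so they are equal.
\end{proof}

The second application of Lemma~\ref{flat} takes place on the cylinder.

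\begin{theorem} \label{retract}
  There is a natural retraction $r:\MC_\bull(\g)\to\gamma_\bull(\g)$,
  and a natural simplicial homotopy from the identity of
  $\MC_\bull(\g)$ to $r$ which is constant on $\gamma_\bull(\g)$. In
  particular, the inclusion
  $\gamma_\bull(\g)\hookrightarrow\MC_\bull(\g)$ is a homotopy
  equivalence.
\end{theorem}
\begin{proof}
  Write $\Om_1=\K[\tau,d\tau]$, and let $h=\int_0^\tau$ be its
  Poincar\'e homotopy at $\tau=0$. Let $\m\subset\Om_n\otimes\Om_1$ be
  the kernel of restriction to $\tau=0$. It is preserved by
  \begin{equation*}
    \kappa = s\otimes1 + P\otimes h .
  \end{equation*}
  Since $P=1-[d,s]$ commutes with $d$, we have
  $d\kappa+\kappa d=(1-P)+P=1$ on $\m$. By Lemma~\ref{side},
  $s\kappa=0$.

  For $\alpha\in\MC_n(\g)$, the form $\alpha-\tau\,ds\alpha$ restricts to
  $\alpha$ at $\tau=0$, so its curvature lies in $\m\otimes\g$. Put
  \begin{equation*}
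    H(\alpha) = (\alpha-\tau\,ds\alpha)^\flat \in
    \MC(\Om_n\otimes\Om_1\otimes\g) .
  \end{equation*}
  Then $H(\alpha)|_{\tau=0}=\alpha$, while $s\kappa=0$ and $sds=s$ give
  \begin{equation*}
    sH(\alpha) = (1-\tau)\,s\alpha .
  \end{equation*}
  Thus $r(\alpha)=H(\alpha)|_{\tau=1}$ lies in $\gamma_n(\g)$. If
  $s\alpha=0$, the iteration starts from the Maurer-Cartan element
  $\alpha$, and $H(\alpha)=\alpha$.

  Each step in the construction of $H$ commutes with simplicial
  operators and with morphisms of \Linf-algebras. An $n$-simplex
  $\theta:[n]\to[1]$ of $\Delta^1$ defines a morphism of dg algebras
  $\Om_n\otimes\Om_1\to\Om_n$,
  $\eta\otimes\zeta\mapsto\eta\,\theta^*\zeta$. The homotopy
  $\MC_\bull(\g)\times\Delta^1\to\MC_\bull(\g)$ sends $(\alpha,\theta)$
  to the image of $H(\alpha)$ under this morphism.
\end{proof}

It remains to identify the group law. For a nilpotent dg Lie algebra
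$\g$, let $\exp(\g^0)$ be the group of symbols $e^x$, $x\in\g^0$, with
the Campbell-Hausdorff product. It acts on the left on $\MC(\g)$,
naturally in $\g$, by
\begin{equation} \label{action}
  e^x\cdot\mu = \mu - \sum_{k\ge0}
  \frac{\ad(x)^k\bigl(\delta x+[\mu,x]\bigr)}{(k+1)!}
\end{equation}
(Goldman and Millson \cite{GM}). The Deligne groupoid $\CC(\g)$ has
objects $\mu\in\MC(\g)$, and a morphism $\mu\to e^x\cdot\mu$ for each
pair $(\mu,x)$. If $\g$ is a Lie algebra, $\CC(\g)$ is the group
$\exp(\g)$.

\begin{theorem} \label{nerve}
  For a nilpotent dg Lie algebra $\g$ concentrated in nonnegative
  degrees, there is a natural isomorphism
  $\gamma_\bull(\g)\cong N_\bull\CC(\g)$. In particular,
  $\gamma_\bull(\g)\cong N_\bull\exp(\g)$ for a nilpotent Lie algebra
  $\g$.
\end{theorem}
\begin{proof}
  By Corollary~\ref{groupoid}, $\gamma_\bull(\g)$ is a $1$-groupoid with
  vertex set $\MC(\g)$. We check the remaining hypotheses of
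  Lemma~\ref{recognize}.

  Let $t=t_1\in\Om_1$. By \eqref{action}, applied in $\Om_1\otimes\g$,
  the edge $e^{tx}\cdot\mu$ runs from $\mu$ to $e^x\cdot\mu$, and is the
  sum of $-dt\otimes x$ and a $\g^1$-valued function. Since
  $dt=\om_{01}$, it lies in $\gamma_1(\g)$ and has integral $-x$. By
  Theorem~\ref{horn} with $n=1$ and $i=0$, each edge of
  $\gamma_\bull(\g)$ is of this form for a unique pair $(\mu,x)$. The
  degenerate edges are those with $x=0$.

  Consider a $2$-simplex $\alpha\in\gamma_2(\g)$ whose edges $01$ and
  $12$ correspond to $(\mu,x)$ and $(e^x\cdot\mu,y)$, and let
  $e^z=e^ye^x$. The $\g^0$-valued polynomial
  $\log(e^{tz}e^{-tx}e^{-ty})$ vanishes at $t=0$ and $t=1$; write it as
  $t(1-t)q(t)$. The element
  \begin{equation*}
    u = e^{t_0t_2\,q(t_2)}\,e^{t_2y}\,e^{(t_1+t_2)x} \in
    \exp(\Om^0_2\otimes\g^0)
  \end{equation*}
  restricts to $e^{tx}$, $e^{ty}e^x$ and $e^{tz}$ on the edges $01$,
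  $12$ and $02$. Thus the three edges of $u\cdot\mu\in\MC_2(\g)$ lie in
  $\gamma_1(\g)$, and by Theorem~\ref{retract} they are also the edges
  of $r(u\cdot\mu)\in\gamma_2(\g)$. This simplex fills the same horn
  $\Lambda^2_1$ as $\alpha$, so it equals $\alpha$. Hence the edge $02$
  of $\alpha$ corresponds to the composite $(\mu,z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bandiera} R. Bandiera. \emph{Descent of Deligne-Getzler
    $\infty$-groupoids.} \texttt{arXiv:1705.02880}.

\bibitem{Dupont} J. L. Dupont. \emph{Simplicial de Rham cohomology and
    characteristic classes of flat bundles.} Topology \textbf{15}
  (1976), 233--245.

\bibitem{Getzler} E. Getzler. \emph{Lie theory for nilpotent
    \Linf-algebras.} Ann. of Math. \textbf{170} (2009), 271--301.
  \texttt{arXiv:math/0404003}.

\bibitem{holonomy} E. Getzler. \emph{Higher holonomy for curved
    \Linf-algebras 1: simplicial methods.} \texttt{arXiv:2408.11157}.

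\bibitem{GM} W. M. Goldman and J. J. Millson. \emph{The deformation
    theory of representations of fundamental groups of compact K\"ahler
    manifolds.} Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{67}
  (1988), 43--96.

\bibitem{Hinich} V. Hinich. \emph{Descent of Deligne groupoids.}
  Internat. Math. Res. Notices (1997), 223--239.

\bibitem{Kuranishi} M. Kuranishi. \emph{On the locally complete families
    of complex analytic structures.} Ann. of Math. \textbf{75} (1962),
  536--577.

\bibitem{Lunardon} L. Lunardon. \emph{Some remarks on Dupont
    contraction.} \texttt{arXiv:1807.02517}.

\bibitem{May} J. P. May. ``Simplicial objects in algebraic topology.''
  University of Chicago Press, Chicago, IL, 1992.

\bibitem{RN} D. Robert-Nicoud. \emph{Representing the deformation
    $\infty$-groupoid.} \texttt{arXiv:1702.02529}.

\bibitem{RV} D. Robert-Nicoud and B. Vallette. \emph{Higher Lie theory.}
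  \texttt{arXiv:2010.10485}.

\bibitem{SS} P. \v{S}evera and M. \v{S}ira\v{n}. \emph{Integration of
    differential graded manifolds.} \texttt{arXiv:1506.04898}.

\bibitem{Sullivan} D. Sullivan. \emph{Infinitesimal computations in
    topology.} Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47}
  (1977), 269--331.

\bibitem{Whitney} H. Whitney. ``Geometric integration theory.''
  Princeton University Press, Princeton, NJ, 1957.

\end{thebibliography}

\end{document}
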